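\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{mainthm}{Theorem}
\newtheorem{maincor}{Corollary}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\calH}{\mathcal H}
\newcommand{\calK}{\mathcal K}
\newcommand{\calO}{\mathcal O}
\newcommand{\vp}{\varphi}
\newcommand{\eps}{\varepsilon}
\newcommand{\ddbar}{\sqrt{-1}\,\partial\bar\partial}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\osc}{osc}

\begin{document}
\title{Solitons of the Ricci iteration on toric Fano manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the Ricci iteration $\Ric\omega_{k+1}=\omega_k$ on toric Fano manifolds that
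need not admit a K\"ahler--Einstein metric. For torus invariant initial data we prove
estimates of all orders, modulo automorphisms, that are uniform in $k$. We then show
that every toric Fano manifold carries a K\"ahler metric whose Ricci form is its own
pull-back by an automorphism. On the Fano manifolds
$\PP(\calO\oplus\calO(m))\to\PP^{n-1}$ there is exactly one such metric with $U(n)$
symmetry, up to dilation, and every $U(n)$-invariant Ricci iteration converges to it
modulo dilations.
\end{abstract}

\section{Introduction}

Let $X$ be a Fano manifold of dimension $n$. By Yau's theorem \cite{Y}, each K\"ahler form
$\omega_0\in2\pi c_1(X)$ determines a sequence of K\"ahler forms in the same class by
\begin{equation}\label{RI}
\Ric\omega_{k+1}=\omega_k,\qquad k\ge0.
\end{equation}
This is the Ricci iteration, the implicit discretization of the normalized K\"ahler--Ricci
flow with time step one \cite{R,K}. Its fixed points are the K\"ahler--Einstein metrics.
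Nadel \cite{N} asked whether the Ricci operator has other periodic points, and Keller and
Rubinstein \cite{K,R} showed that it has none.

When $X$ admits a K\"ahler--Einstein metric, the iteration is well understood. Rubinstein
conjectured that it converges modulo automorphisms. This was proved by Berman, Boucksom,
Eyssidieux, Guedj and Zeriahi \cite{BBEGZ} in the absence of holomorphic vector fields,
and by Darvas and Rubinstein \cite{DR} in general. Hunter \cite{Hu} treated the
corresponding iteration of real Monge--Amp\`ere equations, for convex bodies with
barycenter at the origin. All of these proofs use a monotone energy that is bounded from
below.

Our concern is what happens when there is no such lower bound. For the flow, Perelman's
estimates \cite{ST} control the diameter and the Ricci potential on every Fano manifold.
On a toric Fano manifold there is moreover always a K\"ahler--Ricci soliton, by Wang and
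Zhu \cite{WZ}, and the flow of an invariant metric converges to it \cite{Z}. Two questions
then arise for \eqref{RI}. Does the geometry of $\omega_k$ stay bounded? Is there a
\emph{soliton of the iteration}, that is, a K\"ahler form with
\begin{equation}\label{sol}
\Ric\omega=\sigma^*\omega\qquad\text{for some }\sigma\in\operatorname{Aut}(X)?
\end{equation}
The second is Nadel's question, taken modulo automorphisms. The K\"ahler--Ricci soliton
does not answer it, because \eqref{sol} is a nonlocal equation: it relates the curvature
at $x$ to the metric at $\sigma(x)$. One can also build the soliton vector field into the
iteration, as in \cite{R}, but this produces a different dynamical system.

In this article we answer both questions for torus invariant metrics on all toric Fano
manifolds. To our knowledge, neither answer was available for \eqref{RI} on a toric
manifold without a K\"ahler--Einstein metric.

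To state the results, let $X$ be toric, with anticanonical polytope $P\subset\RR^n$, and
let $\bar p$ be the barycenter of $P$. Denote by $\calH$ the set of K\"ahler forms in
$2\pi c_1(X)$ that are invariant under the compact torus, and fix $\eta\in\calH$. For
$b\in\RR^n$, let $\sigma_b$ be the automorphism $z_j\mapsto e^{b_j/2}z_j$.

\begin{mainthm}[Uniform estimates]\label{EstThm}
There are constants $C,C_0,C_1,\dots$, depending only on $(X,\eta)$, with the following
property. For every solution of \eqref{RI} with $\omega_0\in\calH$ there are
$c_k\in\RR^n$ such that, for each $l\ge0$ and all sufficiently large $k$,
\[
C^{-1}\eta\le\sigma_{c_k}^*\omega_k\le C\eta,\qquad
\|\sigma_{c_k}^*\omega_k\|_{C^l(X,\eta)}\le C_l,\qquad |c_{k+1}-c_k|\le C.
\]
In particular, the diameter, the curvature tensor and the oscillation of the Ricci
potential of $\omega_k$ are bounded independently of $k$.
\end{mainthm}

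\begin{mainthm}[Existence of solitons]\label{SolThm}
On every toric Fano manifold there exist $\omega\in\calH$ and $b\in\RR^n$ such that
\[
\Ric\omega=\sigma_b^*\omega .
\]
For any such pair, $b=0$ if $\bar p=0$. If $\bar p\ne0$, then
$\langle b,\bar p\rangle<0$ and $\omega$ is not Einstein.
\end{mainthm}

The soliton is obtained from a statement about arbitrary convex bodies,
Proposition~\ref{WeakProp}. For centered bodies, the corresponding real Monge--Amp\`ere
equation was solved in \cite{WZ,BB,CK}.

Under additional symmetry we can determine the asymptotics completely. For
$1\le m\le n-1$, let $X_{n,m}$ be the toric Fano manifold
$\PP(\calO\oplus\calO(m))\to\PP^{n-1}$. It has no K\"ahler--Einstein metric, and $X_{n,1}$
is the blow-up of $\PP^n$ at a point.

\begin{mainthm}[Convergence]\label{ConvThm}
On $X_{n,m}$ there is a $U(n)$-invariant K\"ahler form $\omega_\infty$ satisfying
\eqref{sol} with $\sigma$ a dilation of the fibers, and it is unique up to dilations. For
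every $U(n)$-invariant K\"ahler form $\omega_0\in2\pi c_1(X_{n,m})$, the Ricci iteration
converges smoothly to $\omega_\infty$ after pull-back by suitable dilations.
\end{mainthm}

Since $\sigma_b$ is holomorphic, Theorem~\ref{SolThm} has a Riemannian consequence.

\begin{maincor}
Every toric Fano manifold with $\bar p\neq0$ carries a non-Einstein Riemannian metric $g$
such that $(X,\Ric_g)$ is isometric to $(X,g)$. This applies to the blow-ups of $\PP^2$ at
one point and at two points.
\end{maincor}

The main difficulty is the $C^0$ estimate, for which no bounded monotone quantity is
available. We regard one step of the iteration as a map on log-concave probability
measures on $\RR^n$. If such a measure is very spread out, then on its own scale the next
measure concentrates on the minimum set of a transport potential. That set has smaller
dimension than the support of the original measure. After $n$ steps the dimension is
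zero, and so the width has contracted. The Chern--Lu inequality, used as in \cite{R,JMR},
then gives the Laplacian estimate from the positivity of the Ricci curvature. Since the
contraction holds only for the $n$-th iterate, we find the soliton with an asymptotic
fixed point theorem. The proof of Theorem~\ref{ConvThm} is a version of the sliding
method \cite{BN}.

Let us be explicit about what is not proved. On a general toric Fano manifold we obtain
neither uniqueness of the soliton nor convergence of the iteration to a soliton. We also
say nothing about initial metrics without torus symmetry, or about non-toric manifolds.

\section{Preliminaries}

\subsection{Toric K\"ahler potentials}

On the open orbit $(\CC^*)^n\subset X$, put $x_j=\log|z_j|^2$ and
$dV_0=\prod_j\sqrt{-1}\,dz_j\wedge d\bar z_j/|z_j|^2$. Thus $\sigma_b$ acts by
$x\mapsto x+b$ and preserves $dV_0$. Each $\omega\in\calH$ is the Ricci form of a smooth
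positive volume form on $X$, which is invariant and unique up to a constant factor. We
write this volume form as $e^{-\vp(x)}dV_0$ and call $\vp$ a \emph{potential} of $\omega$.

The following facts are standard \cite{WZ,BB}. The function $\vp$ is smooth and strictly
convex, and
\[
\omega=\ddbar\vp,\qquad \omega^n=n!\,\det D^2\vp\;dV_0 .
\]
The map $\nabla\vp$ is a diffeomorphism from $\RR^n$ onto the interior of $P$, which
contains the origin. The difference $\vp-h_P$ is bounded, where
$h_P(x)=\max_{p\in P}\langle p,x\rangle$. The difference of any two potentials extends
smoothly to $X$, and $\vp(\cdot+b)$ is a potential of $\sigma_b^*\omega$.

Let $\lambda$ be normalized Lebesgue measure on $P$, and set
$\mu_\vp=e^{-\vp}dx/\int e^{-\vp}dx$. Suppose that $\omega,\omega'\in\calH$ have
potentials $\vp,\vp'$. Then
\begin{equation}\label{real}
\Ric\omega'=\omega\iff\det D^2\vp'=\mathrm{const}\cdot e^{-\vp}
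\iff(\nabla\vp')_\#\mu_\vp=\lambda .
\end{equation}
By the uniqueness in Yau's theorem, the iteration preserves $\calH$, as well as any other
holomorphic symmetry of $\omega_0$.

\subsection{Log-concave measures and transport potentials}

For the rest of this section and throughout \S\ref{UniformSec}, $P$ may be any convex body
with $B_r\subset P\subset B_R$, where the balls are centered at the origin. Constants
depend only on $P$ unless otherwise indicated.

For a probability measure $\mu$ on $\RR^n$, write $\|\mu\|_q=(\int|x|^qd\mu)^{1/q}$. Let
$\bar x(\mu)$ be its barycenter, and define its \emph{width} by
\[
w(\mu)=\int|x-\bar x(\mu)|\,d\mu .
\]
Log-concave measures are allowed to be supported on affine subspaces. We use three of
their properties, all due to Borell \cite{Bo}: the support is convex, the class is closed
under weak limits, and $\|\mu\|_q\le C_q\|\mu\|_1$ for each $q\ge1$.

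Let $\mu$ be a log-concave probability measure. By the theorem of Brenier and McCann
\cite{Mc}, there is a unique convex function $u_\mu$ on the interior of $P$ with
\[
(\nabla u_\mu)_\#\lambda=\mu,\qquad u_\mu(0)=0 .
\]
Since $\|\nabla u_\mu\|_{L^{n+1}(\lambda)}=\|\mu\|_{n+1}$, Morrey's inequality shows that
$u_\mu$ extends continuously to $P$, with
\begin{equation}\label{Morrey}
\|u_\mu\|_{C^{0,1/(n+1)}(P)}\le C\|\mu\|_1 .
\end{equation}
We define
\[
\psi_\mu(x)=\max_{p\in P}\big(\langle p,x\rangle-u_\mu(p)\big),\qquad
T\mu=\mu_{\psi_\mu}.
\]

\begin{lem}\label{TransLem}
The function $\psi_\mu$ is convex and $R$-Lipschitz, and it has the following properties.
\begin{enumerate}
\item[(i)] $|\psi_\mu-h_P|\le C\|\mu\|_1$. The minimum of $\psi_\mu$ is $0$, and it is
attained exactly on the subdifferential $\Sigma(\mu):=\partial u_\mu(0)$.
\item[(ii)] Translating $\mu$ translates $\psi_\mu$ and $T\mu$ by the same vector. If $\nu$
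is the image of $\mu$ under $x\mapsto x/s$ with $s>0$, then $\psi_\nu(x)=\psi_\mu(sx)/s$.
\item[(iii)] If $\mu_j\to\mu$ weakly and $\|\mu_j\|_1$ is bounded, then
$\psi_{\mu_j}\to\psi_\mu$ uniformly on $\RR^n$.
\end{enumerate}
\end{lem}

\begin{proof}
Part (i) follows from \eqref{Morrey} and Legendre duality. Part (ii) follows from the
uniqueness of $u_\mu$.

For (iii), by \eqref{Morrey} every subsequence of $u_{\mu_j}$ has a further subsequence
that converges uniformly on $P$ to a convex function $u$. Along it, the gradients converge
almost everywhere. Hence $(\nabla u)_\#\lambda=\mu$, and $u=u_\mu$. Finally, the Legendre
transform does not increase the uniform distance.
\end{proof}

In particular $T\mu$ is again a log-concave probability measure. In the toric setting,
\eqref{real} and uniqueness show that $\vp'=\psi_{\mu_\vp}+\mathrm{const}$. So $T$ is one
step of the Ricci iteration.

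\subsection{The normalized iteration}

For $M>0$, let $\calK_M$ be the set of convex functions $\vp:\RR^n\to\RR$ such that
\[
\vp(0)=0,\qquad \vp(x)-\vp(y)\le h_P(x-y)\ \text{ for all }x,y,\qquad
\int e^{-\vp}dx\le M,
\]
and put $\calK=\bigcup_M\calK_M$. These functions are $R$-Lipschitz. We regard $\calK$ as
a subset of the Banach space $E$ of continuous functions with finite norm
$\sup|f(x)|/(1+|x|^2)$. On $\calK$, convergence in $E$ is the same as locally uniform
convergence.

For $\vp\in\calK$, let $\psi=\psi_{\mu_\vp}$ and define
\begin{equation}\label{Sdef}
b(\vp)=\bar x(T\mu_\vp),\qquad S\vp=\psi\big(\cdot+b(\vp)\big)-\psi\big(b(\vp)\big).
\end{equation}
Then $S\vp\in\calK$. By Lemma~\ref{TransLem}(ii), for $k\ge1$ the measure $\mu_{S^k\vp}$ is
the translate of $T^k\mu_\vp$ with barycenter $0$.

\begin{lem}\label{KLem}
\begin{enumerate}
\item[(i)] If $\vp\in\calK_M$, then $\vp(x)\ge|x|/C(M)-C(M)$ and $\|\mu_\vp\|_1\le C(M)$.
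\item[(ii)] If $\vp\in\calK$, $\bar x(\mu_\vp)=0$ and $w(\mu_\vp)\le A$, then
$\vp\in\calK_{M(A)}$, where $M(A)=2|B_{2A}|e^{2AR}$.
\item[(iii)] The set $\calK_M$ is convex and compact. On it, the map $S$ and the convex
function $\vp\mapsto\int e^{-\vp}dx$ are continuous.
\end{enumerate}
\end{lem}

\begin{proof}
(i) The convex set $\{\vp\le1\}$ contains $B_{1/R}$ and has volume at most $eM$. It
therefore lies in an open ball $B_D$ with $D=D(M)$. By convexity, $\vp\ge|x|/D$ outside
$B_D$, while $\vp\ge-RD$ inside. Also $\int e^{-\vp}\ge\int e^{-R|x|}$. These inequalities
give both claims.

(ii) We have $\mu_\vp(B_{2A})\ge\frac12$, and $e^{-\vp}\le e^{2AR}$ on $B_{2A}$.

(iii) Convexity follows from that of the exponential. Compactness follows from the
Arzel\`a--Ascoli theorem and Fatou's lemma. Let $\vp_j\to\vp$ in $\calK_M$. By (i) and
dominated convergence, $\int e^{-\vp_j}\to\int e^{-\vp}$ and $\mu_{\vp_j}\to\mu_\vp$. By
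Lemma~\ref{TransLem}, the functions $\psi_{\mu_{\vp_j}}$ converge uniformly and are bounded
below by $r|x|-C(M)$. Hence $b(\vp_j)\to b(\vp)$ and $S\vp_j\to S\vp$.
\end{proof}

\section{The uniform estimate}\label{UniformSec}

We first show that one step cannot increase the width by more than a fixed factor.

\begin{lem}\label{OneStepLem}
For every log-concave probability measure $\mu$,
\[
\|T\mu\|_1\le C(1+\|\mu\|_1),\qquad w(T\mu)\le C(1+w(\mu)).
\]
\end{lem}

\begin{proof}
By Lemma~\ref{TransLem}(i), $\psi_\mu\ge r|x|-C\|\mu\|_1$. So $\psi_\mu\ge r|x|/2$ for
$|x|\ge L:=2C\|\mu\|_1/r$. Since $\psi_\mu$ is $R$-Lipschitz and vanishes somewhere,
$\int e^{-\psi_\mu}\ge\int e^{-R|x|}$. Splitting the integral of $|x|$ at radius $L$ gives
$\|T\mu\|_1\le L+C$.

For the second inequality, translate so that $\bar x(\mu)=0$, and use
$w(T\mu)\le2\|T\mu\|_1$.
\end{proof}

The next lemma is the source of the contraction.

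\begin{lem}\label{DimLem}
Let $\mu$ be a log-concave probability measure whose support has dimension $d$. Then
$\Sigma(\mu)\subset\supp\mu$. If $d\ge1$, then $\dim\Sigma(\mu)\le d-1$.
\end{lem}

\begin{proof}
Write $u=u_\mu$. We have $\nabla u(p)\in\supp\mu$ for almost every $p$. The gradient of a
convex function is continuous on its domain of definition, so this holds at every interior
point where $u$ is differentiable. The set $\partial u(0)$ is the closed convex hull of the
limits of such gradients as $p\to0$ \cite[Theorems 25.5 and 25.6]{Ro}. Since $\supp\mu$ is
closed and convex, the inclusion follows.

Now suppose that $\dim\Sigma(\mu)=d\ge1$. Let $A$ be the affine span of $\supp\mu$, and let
$A_0$ be the parallel linear subspace. The relative interior $U$ of $\Sigma(\mu)$ is open
in $A$ and contained in $\supp\mu$. Therefore
\[
\lambda\{p:\nabla u(p)\in U\}=\mu(U)>0 .
\]
If $x=\nabla u(p)\in U$, then $p\in\partial\psi_\mu(x)$. But $\psi_\mu$ is constant on $U$,
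which is a neighborhood of $x$ in $A$, and so $p\perp A_0$. Since $A_0^\perp$ is a proper
subspace, it has $\lambda$-measure zero. This is a contradiction.
\end{proof}

\begin{prop}\label{ContrProp}
There is $W>0$ such that every log-concave probability measure with $w(\mu)\ge W$ satisfies
$w(T^n\mu)\le\frac12w(\mu)$.
\end{prop}

\begin{proof}
If not, there are measures $\mu^j$ with barycenter $0$ such that $w_j:=w(\mu^j)\to\infty$
and $w(T^n\mu^j)>w_j/2$. For $0\le k\le n$, let $\nu^j_k$ be the image of $T^k\mu^j$ under
$x\mapsto x/w_j$.

By Lemma~\ref{OneStepLem}, $\|\nu_k^j\|_1$ is bounded, and hence so is every moment of
$\nu^j_k$. After passing to a subsequence, $\nu_k^j$ converges weakly to a log-concave
probability measure $\nu_k$ for each $k$, and $w(\nu^j_k)\to w(\nu_k)$. In particular
\begin{equation}\label{half}
w(\nu_n)\ge\tfrac12 .
\end{equation}

We claim that
\begin{equation}\label{nested}
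\supp\nu_{k+1}\subset\Sigma(\nu_k),\qquad 0\le k<n.
\end{equation}
Fix $k$, and put $\psi^j=\psi_{\nu^j_k}$ and $\psi=\psi_{\nu_k}$. By
Lemma~\ref{TransLem}(ii) and (iii),
\[
\nu^j_{k+1}=\frac{e^{-w_j\psi^j}dx}{\int e^{-w_j\psi^j}dx},\qquad
\psi^j\to\psi\ \text{ uniformly}.
\]
The denominator is at least $\int e^{-w_jR|x|}dx=cw_j^{-n}$. Let $\delta>0$. On the open
set $\{\psi>\delta\}$ we have $\psi^j\ge\delta/2$ for large $j$, and
$\psi^j\ge r|x|-C$ everywhere. Hence $w_j\psi^j\ge(w_j-1)\delta/2+r|x|-C$ on that set, and
\[
\nu^j_{k+1}\{\psi>\delta\}\le Cw_j^n\,e^{-(w_j-1)\delta/2}\longrightarrow0 .
\]
Thus $\nu_{k+1}\{\psi>\delta\}=0$ for every $\delta>0$. This proves \eqref{nested}.

Let $d_k=\dim\supp\nu_k$. Lemma~\ref{DimLem} and \eqref{nested} give
$d_{k+1}\le\max(d_k-1,0)$. Since $d_0\le n$, we get $d_n=0$. So $\nu_n$ is a point mass,
which contradicts \eqref{half}.
\end{proof}

\begin{cor}\label{AbsCor}
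There is $M_0$, depending only on $P$, with the following property. For each $M$ there are
constants $M'$, $k_0$ and $C(M)$ such that every $\vp\in\calK_M$ satisfies
\[
S^k\vp\in\calK_{M'}\ \ (k\ge0),\qquad S^k\vp\in\calK_{M_0}\ \ (k\ge k_0),
\]
and
\begin{equation}\label{Czero}
|b(S^k\vp)|+\sup_{\RR^n}|S^{k+1}\vp-h_P|\le C(M)\qquad(k\ge0).
\end{equation}
\end{cor}

\begin{proof}
By Lemma~\ref{OneStepLem}, there is $C'$ such that $w(T^k\mu)\le C'(1+w(\mu))$ for
$0\le k\le n$. Put $W'=C'(1+W)$. By Proposition~\ref{ContrProp},
$w(T^n\mu)\le\max(w(\mu)/2,W')$ for every $\mu$. Consequently
\[
w(T^k\mu)\le C'\Big(1+\max\big(2^{-\lfloor k/n\rfloor}w(\mu),\,W'\big)\Big),\qquad k\ge0.
\]
Apply this to $\mu=\mu_\vp$, whose width is bounded in terms of $M$ by
Lemma~\ref{KLem}(i). Then Lemma~\ref{KLem}(ii) gives the two inclusions, with
$M_0=M(C'(1+W'))$.

For any $\chi\in\calK_{M'}$, Lemmas~\ref{KLem}(i) and \ref{OneStepLem} bound $b(\chi)$, and
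Lemma~\ref{TransLem}(i) bounds $\psi_{\mu_\chi}-h_P$. Since $h_P$ is Lipschitz,
\eqref{Czero} follows from \eqref{Sdef}.
\end{proof}

\section{The Laplacian estimate and higher regularity}

We return to the toric manifold $X$. Let $\omega_0\in\calH$ have potential
$\vp_0\in\calK_M$, and fix a potential $\vp_\eta$ of $\eta$. Set
\[
v_k=S^k\vp_0-\vp_\eta\in C^\infty(X),\qquad \hat\omega_k=\eta+\ddbar v_k,\qquad
b_k=b(S^k\vp_0).
\]
By \eqref{real} and \eqref{Sdef},
\begin{equation}\label{normRI}
\Ric\hat\omega_{k+1}=\sigma_{b_k}^*\hat\omega_k,\qquad
\hat\omega_k=\sigma^*_{c_k}\omega_k,\qquad c_k=b_0+\dots+b_{k-1}.
\end{equation}
Define $f\in C^\infty(X)$ by $e^f\eta^n=e^{-\vp_\eta}dV_0$. Then
\begin{equation}\label{CMA}
\hat\omega_{k+1}^n=e^{F_k}\eta^n,\qquad
F_k=f-\sigma_{b_k}^*v_k-\big(\vp_\eta(\cdot+b_k)-\vp_\eta\big)+\gamma_k,
\end{equation}
where the constant $\gamma_k$ is fixed by $\int_Xe^{F_k}\eta^n=\int_X\eta^n$. The term in
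parentheses is a smooth function on $X$ that depends smoothly on $b_k$.

\begin{prop}\label{RegProp}
For $k\ge2$ we have $C(M)^{-1}\eta\le\hat\omega_k\le C(M)\eta$. For $l\ge2$ and $k\ge l+1$
we have $\|v_k\|_{C^l(X)}\le C(M,l)$. These constants depend on $\omega_0$ only through
$M$.
\end{prop}

\begin{proof}
By \eqref{Czero}, the vectors $b_k$ are bounded for $k\ge0$, and the functions $v_k$ are
bounded for $k\ge1$. Hence $\gamma_k$ and $F_k$ are bounded for $k\ge1$.

Let $k\ge2$, and write $\omega=\hat\omega_k$. By \eqref{normRI}, $\Ric\omega>0$. The
Chern--Lu inequality, in the form \cite[Proposition 7.1]{JMR}, therefore gives
\[
\Delta_\omega\log\tr_\omega\eta\ge-B\tr_\omega\eta ,
\]
where $B\ge0$ depends only on an upper bound for the bisectional curvature of $\eta$. Since
$\Delta_\omega v_k=n-\tr_\omega\eta$,
\[
\Delta_\omega\big(\log\tr_\omega\eta-(B+1)v_k\big)\ge\tr_\omega\eta-n(B+1).
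\]
The maximum principle yields $\tr_\omega\eta\le n(B+1)e^{(B+1)\osc v_k}$. Thus
$\omega\ge\eta/C(M)$. Since $\omega^n/\eta^n=e^{F_{k-1}}$ is bounded, also
$\omega\le C(M)\eta$.

It follows that $v_k$, and hence $F_k$, is bounded in $C^{0,1/2}(X)$ for $k\ge2$. We now
use the following estimate \cite{W,TWWY}. If $v$ is a smooth solution of
$(\eta+\ddbar v)^n=e^F\eta^n$ with $\eta+\ddbar v>0$, then bounds for $\|v\|_{C^0}$,
$\|\Delta_\eta v\|_{C^0}$ and $\|F\|_{C^{0,1/2}}$ imply a bound for $\|v\|_{C^{2,\alpha}}$,
with $\alpha\in(0,1)$ depending only on those bounds and on $(X,\eta)$. So $v_k$ is bounded
in $C^{2,\alpha}$ for $k\ge3$.

Finally, suppose that $l\ge2$ and that $v_k$ is bounded in $C^{l,\alpha}$ for $k\ge l+1$.
Then so is $F_k$. Differentiating \eqref{CMA} and applying the Schauder estimates bounds
$v_{k+1}$ in $C^{l+2,\alpha}$. This completes the induction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{EstThm}]
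The potential of $\omega_0$ that vanishes at the origin belongs to some $\calK_M$. By
Corollary~\ref{AbsCor}, $S^{k_0}\vp_0\in\calK_{M_0}$. Apply \eqref{Czero} and
Proposition~\ref{RegProp} to the iteration starting from $\hat\omega_{k_0}$. This gives the
stated estimates, with constants that do not depend on $\omega_0$. The bounds on the
diameter and curvature follow at once. By \eqref{CMA}, a Ricci potential of
$\hat\omega_{k+1}$ is $f-F_k-v_{k+1}$, which is bounded.
\end{proof}

\section{Existence of solitons}

We now prove Theorem~\ref{SolThm}. The fixed point theorem we need is due to Horn
\cite[Theorem 6]{Ho}.

\begin{thm}[Horn]\label{HornThm}
Let $S_0\subset S_1\subset S_2$ be nonempty convex subsets of a Banach space $E$. Assume
that $S_0$ and $S_2$ are compact and that $S_1$ is open relative to $S_2$. Let
$S:S_2\to E$ be continuous. Suppose that, for some integer $N>0$,
\[
S^j(S_1)\subset S_2\quad(1\le j\le N-1),\qquad S^j(S_1)\subset S_0\quad(N\le j\le2N-1).
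\]
Then $S$ has a fixed point in $S_0$.
\end{thm}

\medskip\noindent{\bf A weak solution.} This step applies to any convex body.

\begin{prop}\label{WeakProp}
Let $P$ be a convex body with the origin in its interior. Then $S$ has a fixed point
$\vp\in\calK$. The function $\vp-h_P$ is bounded and, with $b=b(\vp)$, the gradient of
$\vp$ pushes $\mu_{\vp(\cdot+b)}$ forward to $\lambda$.
\end{prop}

\begin{proof}
Take $M'$ and $k_0$ from Corollary~\ref{AbsCor} for $M=M_0+1$. We may assume that
$M'\ge M_0+1$ and $k_0\ge1$. Put
\[
S_0=\calK_{M_0},\qquad
S_1=\Big\{\vp\in\calK_{M'}:\int e^{-\vp}dx<M_0+1\Big\},\qquad S_2=\calK_{M'} .
\]
By Lemma~\ref{KLem}(iii) and Corollary~\ref{AbsCor}, Theorem~\ref{HornThm} applies with
$N=k_0$. This gives $\vp$ with $S\vp=\vp$, and $\vp-h_P$ is bounded by \eqref{Czero}.

Since $\mu_\vp$ is absolutely continuous, $\nabla\psi_{\mu_\vp}$ is the inverse of
$\nabla u_{\mu_\vp}$ almost everywhere. It therefore pushes $\mu_\vp$ to $\lambda$. The
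last assertion follows by translating by $b$.
\end{proof}

\medskip\noindent{\bf Regularity.} Let $P$ be the polytope of $X$, and let $\vp$ be a fixed
point of $S$. By \eqref{Sdef},
$\vp(x)=\max_{p\in P}(\langle p,x\rangle-u(p))$ for a continuous function $u$ on $P$. Set
\[
\vp^j(x)=\frac1j\log\sum_{p\in P\cap\frac1j\ZZ^n}e^{j(\langle p,x\rangle-u(p))}-a_j,
\]
where the constant $a_j$ is chosen so that $\vp^j(0)=0$.

The monomials $z^{jp}$ form a basis of $H^0(X,-jK_X)$. For large $j$ they embed $X$ in
projective space, so $\vp^j$ is a potential of an element of $\calH$. The sum has $O(j^n)$
terms, and its indices become dense in $P$ and include the vertices. Hence $\vp^j\to\vp$
locally uniformly, and $|\vp^j-h_P|\le C$. In particular, all the $\vp^j$ lie in a single
set $\calK_M$.

Fix $l\ge2$. By Corollary~\ref{AbsCor} and the continuity of $S$ on $\calK_{M'}$,
\[
S^{l+1}\vp^j\longrightarrow S^{l+1}\vp=\vp .
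\]
By Proposition~\ref{RegProp}, the functions $S^{l+1}\vp^j-\vp_\eta$ are bounded in
$C^l(X)$, and their K\"ahler forms are bounded below by $\eta/C(M)$. Since $l$ is
arbitrary, $\vp-\vp_\eta$ extends smoothly to $X$, and $\vp$ is a potential of some
$\omega\in\calH$. Proposition~\ref{WeakProp} and \eqref{real} now give
$\Ric\omega=\sigma_b^*\omega$.

\medskip\noindent{\bf The translation vector.} Let $\omega\in\calH$ and $b\in\RR^n$ be any
solution of $\Ric\omega=\sigma_b^*\omega$. Let $\vp$ be a potential of $\omega$, and put
$\nu=\mu_{\vp(\cdot+b)}$. By \eqref{real}, $\bar p=\int\nabla\vp\,d\nu$.

If $b=0$, integration by parts gives $\bar p=0$. If $b\ne0$, then $\nu\ne\mu_\vp$. By the
convexity of $\vp$ and Jensen's inequality,
\[
\langle b,\bar p\rangle\le\int\big(\vp(x+b)-\vp(x)\big)\,d\nu
=-\int\log\frac{d\nu}{d\mu_\vp}\,d\nu<0 .
\]
So $b=0$ if and only if $\bar p=0$. Finally, if $\omega$ is Einstein, then
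$\Ric\omega=\omega$, because both forms represent $2\pi c_1(X)$. This gives $\nu=\mu_\vp$,
and hence $b=0$. The proof of Theorem~\ref{SolThm} is complete. \qed

\section{Convergence under $U(n)$ symmetry}

Let $X=X_{n,m}$. The complement of its zero and infinity sections is
$(\CC^n\setminus\{0\})/\ZZ_m$, and we put $t=\log|z|^2$ there. Dilations act by
translations in $t$.

By Calabi \cite{C}, the $U(n)$-invariant K\"ahler forms in $2\pi c_1(X)$ are the forms
$\ddbar\phi(t)$ for which $y=\phi'-n$ has the following properties. It is smooth, $y'>0$,
and it maps $\RR$ onto $(-m,m)$. Moreover, $m+y$ near $t=-\infty$ and $m-y$ near
$t=+\infty$ are smooth functions of $e^{mt}$ and $e^{-mt}$ respectively, each with a simple
zero at the origin. We call $y$ the \emph{profile} of the metric.

Let $\rho_y$ be the probability density proportional to $\exp(-\int_0^ty)$, and let
$\Phi_y$ be its distribution function. Note that $\rho_y(t)e^{m|t|}$ has positive limits as
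$t\to\pm\infty$. The determinant of the metric is $e^{-nt}(n+y)^{n-1}y'$. So \eqref{RI}
becomes
\[
(n+y_{k+1})^{n-1}y_{k+1}'=\mathrm{const}\cdot\rho_{y_k}.
\]
Integrating, we find $y_{k+1}=\Psi y_k$, where
\[
\Psi y=G^{-1}\circ\Phi_y,\qquad G(s)=\frac{(n+s)^n-(n-m)^n}{(n+m)^n-(n-m)^n}.
\]
The map $\Psi$ commutes with translations. It is also strongly order preserving.

\begin{lem}\label{MonoLem}
Let $y\le\tilde y$ be two different profiles. Then there is $\eps>0$ such that
$(\Psi y)(t+\eps)\le(\Psi\tilde y)(t)$ for all $t$.
\end{lem}

\begin{proof}
The ratio $\kappa=\rho_y/\rho_{\tilde y}$ satisfies $(\log\kappa)'=\tilde y-y\ge0$ and is
not constant. Both densities have mass one, so the limits $\kappa_\pm$ of $\kappa$ at
$\pm\infty$ satisfy $0<\kappa_-<1<\kappa_+<\infty$. Thus $\Phi_{\tilde y}-\Phi_y$ first
increases and then decreases, strictly so near the two ends, and it tends to zero at both
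ends. Hence $\Phi_y<\Phi_{\tilde y}$ everywhere.

Choose $\eps_0>0$ with $\kappa_-e^{m\eps_0}<1<\kappa_+e^{-m\eps_0}$. We have
\[
\lim_{t\to-\infty}\frac{\Phi_y(t+\eps_0)}{\Phi_{\tilde y}(t)}=\kappa_-e^{m\eps_0},\qquad
\lim_{t\to+\infty}\frac{1-\Phi_y(t+\eps_0)}{1-\Phi_{\tilde y}(t)}=\kappa_+e^{-m\eps_0}.
\]
So outside a compact interval, $\Phi_y(t+\eps)\le\Phi_{\tilde y}(t)$ for all
$\eps\le\eps_0$. On that interval the same inequality holds for small $\eps$, by
continuity. Now apply the increasing function $G^{-1}$.
\end{proof}

For two profiles, define
\[
\delta(y,\tilde y)=\osc_{(-m,m)}\big(\tilde y^{-1}-y^{-1}\big).
\]
This is finite, by the behavior of profiles at $\pm\infty$. It satisfies the triangle
inequality, and it is unchanged if either profile is translated. It vanishes exactly when
$y$ is a translate of $\tilde y$.

\begin{lem}\label{DistLem}
\begin{enumerate}
\item[(i)] $\delta(\Psi y,\Psi\tilde y)\le\delta(y,\tilde y)$, and the inequality is strict
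unless $\delta(y,\tilde y)=0$.
\item[(ii)] Suppose that $U(n)$-invariant K\"ahler forms with profiles $y^j$ converge
uniformly on $X$ to a K\"ahler form with profile $y$. Then $\delta(y^j,y)\to0$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) Let $s_-$ and $s_+$ be the infimum and supremum of $\tilde y^{-1}-y^{-1}$. They are the
best constants in
\[
\tilde y(\cdot+s_-)\le y\le\tilde y(\cdot+s_+).
\]
If $s_-=s_+$ there is nothing to prove. Otherwise neither inequality is an identity, and
Lemma~\ref{MonoLem} gives
\[
(\Psi\tilde y)(\cdot+s_-+\eps)\le\Psi y\le(\Psi\tilde y)(\cdot+s_+-\eps)
\]
for some $\eps>0$.

(ii) Comparing the radial components of the metrics shows that $(y^j)'/y'\to1$ uniformly.
Integrating from $\mp\infty$, we get $(m\pm y^j)/(m\pm y)\to1$ uniformly. Let
$q(s)=\log\frac{m+s}{m-s}$. Then $q\circ y^j-q\circ y\to0$ uniformly. The derivative
$(q\circ y)'$ is positive and tends to $m$ at both ends, so it has a positive lower bound.
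Hence $y(\cdot-\eps_j)\le y^j\le y(\cdot+\eps_j)$ with $\eps_j\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ConvThm}]
A profile $y$ defines a solution of \eqref{sol} with $\sigma$ a dilation exactly when
$\delta(y,\Psi y)=0$. If $y$ and $\tilde y$ are two such profiles, then
$\delta(\Psi y,\Psi\tilde y)=\delta(y,\tilde y)$. By Lemma~\ref{DistLem}(i) they are
translates of each other. This proves uniqueness.

Now let $\omega_0$ be $U(n)$-invariant. The measures $T^k\mu_{\vp_0}$ are invariant under
the permutations of $z_1,\dots,z_n$, and so are their barycenters $c_k$. Hence the
automorphisms $\sigma_{c_k}$ in \eqref{normRI} are dilations, and the forms
$\hat\omega_k$ are $U(n)$-invariant.

Let $y_k$ be the profile of $\omega_k$. By Lemma~\ref{DistLem}(i), the sequence
$\delta(y_k,y_{k+1})$ decreases to a limit $\delta_\infty$. By Theorem~\ref{EstThm}, any
sequence of indices $k\to\infty$ has a subsequence along which
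$\hat\omega_k,\hat\omega_{k+1},\hat\omega_{k+2}$ converge smoothly to K\"ahler forms and
$b_k,b_{k+1}$ converge. Let $y$ be the profile of the first limit. Passing to the limit in
\eqref{normRI} shows that the other two profiles are translates of $\Psi y$ and $\Psi^2y$.
By Lemma~\ref{DistLem}(ii),
\[
\delta(y,\Psi y)=\delta_\infty=\delta(\Psi y,\Psi^2y).
\]
Lemma~\ref{DistLem}(i) now forces $\delta_\infty=0$. So every limit point of
$\hat\omega_k$ is a soliton, and in particular a soliton exists.

If $\vp$ is a potential of such a limit point, then $\bar x(\mu_\vp)=0$, because this
normalization passes to the limit by Lemma~\ref{KLem}(i). It singles out one metric
$\omega_\infty$ among the dilates of the soliton. Thus the whole sequence $\hat\omega_k$
converges smoothly to $\omega_\infty$.
\end{proof}

\end{document}
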